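\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\sV}{\mathsf V}
\newcommand{\sF}{\mathsf F}
\newcommand{\sC}{\mathsf C}
\newcommand{\lft}{\mathsf l}
\newcommand{\rgt}{\mathsf r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Locally causal triangulations and tandem walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally causal triangulations are a model of two-dimensional quantum gravity in which each vertex has a past and a future light cone, but no global time is imposed. Loll and Ruijl simulated this model on the torus, and suggested that it lies in neither of the two classical universality classes. In this paper, we solve it. Its partition function, with one weight for each type of triangle, is the logarithm of a quotient of three Euler products. We determine the critical line and the asymptotic number of tori. We then prove that large tori have a local limit with spectral dimension~$2$, whose volume growth exponent is the dimension $d_\gamma$ of Liouville quantum gravity for an explicit~$\gamma$. This exponent lies strictly between $2$ and $4$, and varies with the weights.

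Our starting point is the encoding of plane bipolar orientations by tandem walks. We extend it to the torus, where it produces necklaces of cyclic walks.
\end{abstract}
\maketitle

\section{Introduction}

Random triangulations have long served as a discrete model of two-dimensional quantum gravity. Two versions are well understood. In the \emph{Euclidean} one, all triangulations are allowed, and a ball of radius $r$ has about $r^4$ vertices~\cite{angel}. In the \emph{causal} one, due to Ambj\o rn and Loll~\cite{AL}, a triangulation is a stack of layers indexed by time, and the exponent is~$2$~\cite{DJW}. The layering is a global constraint, and Jordan and Loll~\cite{JL} proposed to replace it by a local one.

Consider a triangulation of the oriented torus. Loops and multiple edges are allowed, unless we call it \emph{simplicial}. It is \emph{locally causal} if its edges are oriented, and declared \emph{timelike} or \emph{spacelike}, so that one meets four non-empty blocks clockwise around each vertex:
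\begin{center}
outgoing timelike,\ outgoing spacelike,\ ingoing timelike,\ ingoing spacelike.
\end{center}
We picture timelike edges as going up and spacelike edges as going right. With $n$ vertices there are $2n$ triangles, and $4n$ corners between edges of different kinds. Hence every triangle has sides of both kinds. We say that it has type $tts$ or $sst$, according to its sides. The action of the model is linear in the numbers $2n_1$ and $2n_2$ of triangles of these two types, so the partition function is
\begin{equation}\label{Zdef}
Z(u,v)=\sum_T\frac{u^{n_1}v^{n_2}}{|\Aut T|}=u+v+\frac72u^2+8uv+\frac72v^2+\cdots .
\end{equation}
We denote by $Z_n(u,v)$ the contribution of tori with $n=n_1+n_2$ vertices. The case $v=0$ is the causal model.

Loll and Ruijl~\cite{LR} studied the locally causal model by simulation. They measured a spectral dimension compatible with $2$ and a Hausdorff dimension of about $2.7$, and concluded that it should belong to a new universality class. To our knowledge, neither an analytic solution nor a proof of this prediction has been given.

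The same local rule is known in combinatorics, where it defines \emph{transversal structures}~\cite{KH,fusy}. The closest earlier work is that of Fusy, Narmanli and Schaeffer~\cite{FNS}, who proved that the number of transversal structures of a quadrangle with $n$ vertices grows like $(27/2)^nn^{-1-\pi/\arccos(7/8)}$. On the torus, Bonichon and L\'ev\^eque~\cite{BL} used these structures as a tool to encode the underlying triangulations. We know of no enumeration of the structures themselves.

In this paper, we compute $Z(u,v)$ exactly and identify the universality class (precise statements are in Section~\ref{sec:results}). For instance, with $\theta=\arccos(7/8)$, the number of locally causal tori satisfies
\[
Z_n(1,1)\sim\frac1{24}\Big(\frac\pi\theta+\frac\theta{\pi-\theta}\Big)\frac{(27/2)^n}{n}.
\]
Their local limit has spectral dimension $2$, and its volume growth exponent is $d_\gamma$ with $\gamma^2=4\theta/\pi$. Known bounds place this number between $2.48$ and $2.96$. This proves the prediction of Loll and Ruijl, with an amendment: when $u/v$ varies, one finds a continuous family of universality classes.

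Our method comes from the work of Bousquet-M\'elou, Fusy and Raschel~\cite{BFR} on plane bipolar orientations. They use the bijection of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} (denoted KMSW) to turn weighted faces into the large steps of a \emph{tandem walk}. They count these walks using the orbit of the kernel, and tilt the weights to get a walk with zero drift. We follow the same plan, with the timelike edges in the role of the bipolar orientation. On the torus there is no source and no sink, and the walk breaks into several cyclic pieces. The quadrant problem is then replaced by the computation of a Fredholm determinant. Oriented maps without poles on the annulus have recently been considered in~\cite{DHTY}.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:bij} describes the bijection, and Section~\ref{sec:results} states our results. We compute the partition function in Section~\ref{sec:op}, and its asymptotics in Section~\ref{sec:asympt}. Section~\ref{sec:infinite} is probabilistic, and deals with the local limit and its dimensions. Section~\ref{sec:final} contains a few comments.

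\section{The KMSW bijection on the torus}\label{sec:bij}

\subsection{Faces}
Let us delete the spacelike edges. We call the resulting regions \emph{faces}. Each vertex now has two \emph{lateral} corners, which contained spacelike edges. Its other corners lie between two outgoing or two ingoing edges. An $sst$ triangle is given the letter $\lft$ if its timelike side joins the tails of its spacelike sides, and $\rgt$ if it joins their heads.

Triangles glued along spacelike edges form either a chain with a $tts$ triangle at each end, or a ring of $sst$ triangles.
\begin{itemize}
\item A chain is a \emph{disc face}. It has exactly two non-lateral corners, hence is bounded by two directed paths from a bottom corner to a top corner. It is described by a word $\omega$ on $\{\lft,\rgt\}$. Its left and right boundaries have $i+1$ and $j+1$ edges, where $i=1+|\omega|_\lft$ and $j=1+|\omega|_\rgt$.
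\item A ring is an \emph{annular face}, described by a cyclic word on $\{\lft,\rgt\}$. Both letters occur, since every vertex has timelike edges. The left and right boundaries are directed cycles.
\end{itemize}
Conversely, a gluing of such faces is locally causal as soon as the timelike edges at each vertex form one outgoing block and one ingoing block.

\subsection{Ribbons and necklaces}
We introduce a letter $\sV$, with step $(1,-1)$, and for each word $\omega$ a letter $\sF_\omega$, with step $(-i,j)$. These are tandem steps in the sense of~\cite{BFR}. A \emph{ribbon} is a non-empty cyclic word, either on the letters $\sV,\sF_\omega$ (an \emph{ordinary} ribbon), or on $\lft,\rgt$ (an \emph{annular} ribbon). The steps of $\lft$ and $\rgt$ are $(-1,0)$ and $(0,1)$. The \emph{displacement} of a ribbon is the sum of its steps.

The \emph{$x$-contour} of an ordinary ribbon is obtained by replacing $\sV$ by $U$ and $\sF_\omega$ by $D^i$. That of an annular ribbon has one $D$ for each letter $\lft$, read downwards. Let us cancel factors $UD$ cyclically for as long as possible. If the displacement has first coordinate $\pm m\neq0$, what remains is $U^m$ or $D^m$. A \emph{twist} between two ribbons with first coordinates $m$ and $-m$ is one of the $m$ bijections between their remaining letters that reverse the cyclic order. We define $y$-contours and their twists symmetrically, by reading words backwards and exchanging $\lft$ and $\rgt$.

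A \emph{necklace} is a finite family of ribbons, whose displacements have non-zero coordinates, equipped with two perfect matchings. The first one pairs ribbons with opposite first coordinates, and the second one ribbons with opposite second coordinates. Each pair carries a twist, and the union of the two matchings must be a single cycle.

Let $e$ be a timelike edge of a locally causal torus. We define its successor $\sigma e$ by the KMSW rule.
\begin{itemize}
\item If $e$ is the rightmost ingoing timelike edge at its head, then $\sigma e$ is the leftmost outgoing one at this vertex. We label $e$ by $\sV$.
\item Otherwise $e$ is the top left edge of a disc face, with word $\omega$. Then $\sigma e$ is the bottom right edge of this face, and we label $e$ by $\sF_\omega$.
\end{itemize}
The same rule, applied after a half-turn, gives the inverse of $\sigma$. Hence $\sigma$ is a permutation. Its cycles give ordinary ribbons, and annular faces give annular ribbons.

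\begin{Theorem}\label{thm:bij}
These ribbons form a necklace, and this is a bijection between locally causal tori and necklaces. It preserves automorphisms. It sends vertices to letters $\sV$, and disc faces to letters $\sF_\omega$.
\end{Theorem}

\begin{proof}
Let $\cX$ be the embedded graph formed by the edges labelled $\sV$. Every vertex has in-degree $1$ in $\cX$. Hence each component consists of a directed cycle, of length $m$ say, from which trees grow. It has two contours. Writing $U$ or $D$ when a contour goes up or down an edge, they reduce to $U^m$ and $D^m$, and the cycle defines a twist between them. Conversely, two cyclic words and a twist determine such a component.

We claim that the contours of $\cX$ are the $x$-contours of the ribbons. Follow a cycle of $\sigma$. If $e$ has label $\sV$, go up along its left side. If it has label $\sF_\omega$, go down along the right side of the $i$ other left edges of its face, which all belong to $\cX$. In both cases we move from the tail of $e$ to the tail of $\sigma e$. An edge not in $\cX$ is the rightmost outgoing edge at its tail, because $i\ge1$. Hence no edge of $\cX$ is skipped when turning around a vertex, and we follow a contour. The sides of $\cX$ not visited in this way form the left boundaries of annular faces. This proves the claim, and defines the first matching and its twists. The second one comes from the graph $\cY$ of leftmost outgoing timelike edges, by half-turn symmetry.

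Conversely, start from a family of ribbons with two matchings and twists. Create one timelike edge for each letter of an ordinary ribbon, and one vertex for each letter $\sV$. The first matching produces $\cX$. Each letter starts at a corner of $\cX$, which determines the tail of its edge, and the left-to-right order of the outgoing edges at each vertex. There is at least one of them, the successor of the letter $\sV$ of this vertex. Symmetrically, the second matching determines the heads and the order of ingoing edges, the rightmost one being the letter $\sV$. We thus have a rotation system, with one outgoing and one ingoing block at each vertex.

If $e$ has label $\sF_\omega$, the edges of its block $D^i$, followed by $e$, form a directed path from the tail of $\sigma e$ to the head of $e$. No edge is attached to the right of this path at an inner vertex. The symmetric statement holds for $\cY$, so these two paths bound a face, which we triangulate according to $\omega$. Annular ribbons are filled in the same way. This inverts the construction. Each timelike edge accounts for one vertex or one disc face, so the Euler characteristic is $0$. Finally, both constructions commute with disjoint unions and relabellings. Hence tori correspond to necklaces, with the same automorphisms.
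\end{proof}

\section{Counting locally causal triangulations}\label{sec:results}

\subsection{The partition function}
Let $u,v>0$, write $g=\sqrt v$, and define
\[
P(r)=(r^2-1)(1-2gr)-ur^4,\qquad \Delta(s)=(s-1-us^2)^2-4vs(s-1)^2 .
\]
Then $\Delta(r^2)=P(r)P(-r)$. We call $(u,v)$ \emph{subcritical} if $P(R)>0$ for some $R>1$. Observe that $P$ is negative at $\pm1$ and $\pm\infty$, and that $P(-r)>P(r)$ for $r>1$. Hence, in the subcritical case, its roots are $-r_1,r_2,r_3,-r_4$ with $1<r_1<r_2<R<r_3<r_4$. The roots of $\Delta$ are $s_k=r_k^2$. We set
\[
\Omega=\int_{s_1}^{s_2}\frac{ds}{\sqrt{-\Delta(s)}},\qquad
\Omega'=\int_{s_2}^{s_3}\frac{ds}{\sqrt{\Delta(s)}},\qquad
\Theta=\int_{-\infty}^{0}\frac{ds}{\sqrt{\Delta(s)}} .
\]

\begin{Theorem}\label{thm:exact}
Let $(u,v)$ be subcritical, and define $\alpha,\beta$ by $\alpha=e^{-\pi\Theta/\Omega}$ and $\alpha\beta=e^{-2\pi\Omega'/\Omega}$. Then $0<\beta<\alpha<1$, the series~\eqref{Zdef} converges, and
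\[
Z(u,v)=\log\prod_{n\ge1}\frac{1-\alpha^n\beta^n}{(1-\alpha^n)(1-\beta^n)} .
\]
\end{Theorem}

\subsection{Asymptotic number of tori}
For $0<\rho<1$, let
\[
u_\rho=\frac{(1-\rho)^2}{(2-\rho)^2(1+\rho)},\qquad v_\rho=\frac{\rho^2}{(1+\rho)^2(2-\rho)},\qquad \theta=\arccos\Big(1-\frac{\rho(1-\rho)}2\Big).
\]
The ratio $v_\rho/u_\rho$ increases from $0$ to $\infty$. Since $Z_n$ is homogeneous, there is no loss in restricting the weights to this curve. The case $u=v$ corresponds to $\rho=1/2$, where $u_\rho=v_\rho=2/27$.

\begin{Theorem}\label{thm:asympt}
The curve $(u_\rho,v_\rho)$ is the critical line of the model, and
\[
Z_n(u_\rho,v_\rho)\sim\frac1{24\,n}\Big(\frac\pi\theta+\frac\theta{\pi-\theta}\Big)\qquad\text{as }n\to\infty .
\]
\end{Theorem}

\subsection{Large random tori}
Let $T_n$ be a random torus with $n$ vertices, drawn according to its weight in $Z_n(u_\rho,v_\rho)$ and rooted at a uniform vertex.

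\begin{Theorem}\label{thm:local}
The torus $T_n$ converges locally in law to an infinite triangulation $T_\infty$, and its proportion of $sst$ triangles tends to $\rho$ in probability. The same holds, with the same limit, if $T_n$ is conditioned to be simplicial.
\end{Theorem}

Let $d_\gamma$ be the fractal dimension of $\gamma$-Liouville quantum gravity. By~\cite{DG}, it is strictly increasing in $\gamma\in(0,2)$, tends to $2$ as $\gamma\to0$, and equals $4$ at $\gamma=\sqrt{8/3}$. Let $B_r$ be the ball of radius $r$ around the root of $T_\infty$. Let $q_k$ be the probability that the simple random walk on $T_\infty$, started at the root, is back there at time~$k$.

\begin{Theorem}\label{thm:dim}
Let $\gamma=\sqrt{4\theta/\pi}$. Almost surely,
\[
|B_r|=r^{d_\gamma+o(1)}\qquad\text{and}\qquad q_{2k}=k^{-1+o(1)} .
\]
\end{Theorem}

\begin{remarks}
{\bf 1.} We have $2<d_\gamma<4$, so the model differs from both the causal and the Euclidean one. Two parameters $\rho$ and $\rho'$ give the same exponent only if $\rho'\in\{\rho,1-\rho\}$.

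\noindent{\bf 2.} For $u=v$ we get $\gamma=0.802\ldots$ The bounds of~\cite{DG,GP} then give $2.48<d_\gamma<2.96$, in agreement with the simulations of~\cite{LR}.
\end{remarks}

\section{A transfer operator approach}\label{sec:op}

\subsection{A trace formula}
We write $\bx=1/x$ and $\by=1/y$. We give weight $1$ to $\sV$, weight $ug^{|\omega|}$ to $\sF_\omega$, and weight $g$ to $\lft$ and $\rgt$. The step generating function of the letters $\sV,\sF_\omega$ is
\[
S(x,y)=x\by+\frac{u\bx y}{1-g(\bx+y)} .
\]
Cyclic words, weighted by the inverse of their number of automorphisms, are counted by logarithms. Hence the weight of all ribbons with displacement $(m,m')$ is
\[
c(m,m')=[x^my^{m'}]\Big(\log\frac1{1-S}+\log\frac1{1-g(\bx+y)}\Big)=[x^my^{m'}]\log\frac1{K},
\]
where the \emph{kernel} is
\[
K=(1-x\by)\big(1-g(\bx+y)\big)-u\bx y .
\]
Let $\sC$ be the matrix with entries $\sC(m,m')=|m'|\,c(m,m')$, indexed by non-zero integers.

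\begin{Proposition}\label{prop:trace}
The tori with $2k$ ribbons contribute $\frac1{2k}\tr\sC^{2k}$ to $Z(u,v)$.
\end{Proposition}

\begin{proof}
Mark one of the $2k$ ribbons, and go around the necklace, starting with the second matching. The displacements read $(m_1,m_2)$, $(-m_3,-m_2)$, $(m_3,m_4),\ldots,(-m_1,-m_{2k})$, and there are $\prod|m_i|$ choices of twists. The kernel is invariant under $(x,y)\mapsto(\by,\bx)$, so that $c(-m_3,-m_2)=c(m_2,m_3)$, and so on.
\end{proof}

From now on we write $a=\bx$ and $b=y$, so that $K$ is symmetric in $a$ and $b$. Assume that $P(R)>0$ with $R>1$. Then $2gR<1$ and $S(1/R,R)<1$. Hence the expansion of $\log(1/K)$ converges absolutely near the torus $|a|=|b|=R$.

In particular, for $|a|=R$, the function $b\mapsto K$ has no zero and has winding number $0$ on the circle $|b|=R$. Its two zeros thus satisfy $|b_-(a)|<R<|b_+(a)|\le\infty$, and $K$ is proportional to $(1-b_-/b)(1-b/b_+)$. Taking logarithms gives
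\begin{equation}\label{column}
\sum_{m\in\mathbb Z}|m'|\,c(m,m')\,a^{-m}=\begin{cases}b_-(a)^{-m'}&\text{if }m'<0,\\ b_+(a)^{-m'}&\text{if }m'>0.\end{cases}
\end{equation}
The matrix $\widehat\sC(m,m')=R^{m'-m}\sC(m,m')$ is conjugate to $\sC$, and its entries are nonnegative and decay exponentially. By~\eqref{column} at $a=R$, its column $m'$ has sum at most $\kappa^{|m'|}$, where $\kappa=\max(|b_-(R)|/R,\,R/|b_+(R)|)<1$. Therefore
\begin{equation}\label{trbound}
\tr\sC^j\le \frac{2\kappa^j}{1-\kappa}.
\end{equation}
So $Z$ converges, and $e^{-2Z}=\det(1-\sC^2)$.

We view $\sC$ as a trace class operator on the space $L^2$ of the circle $|a|=R$, modulo constants. By~\eqref{column}, it maps $f$ to $f\circ b_-$ if $f$ is holomorphic on the closed disc, and to $f\circ b_+$ if $f$ is holomorphic on its closed exterior, including $\infty$.

\subsection{The orbit}
As in~\cite{BFR}, we now exploit the involutions that fix one coordinate of the kernel curve. Here their orbit is infinite in general, and we describe it by the classical elliptic uniformization~\cite{FIM}.

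On the curve $K=0$, set $s=ab$. Then
\begin{equation}\label{sum}
g(a+b)=1-\frac{us^2}{s-1},\qquad \big(g(s-1)(a-b)\big)^2=\Delta(s).
\end{equation}
Hence $a$ and $b$ are functions on the Riemann surface of $\sqrt\Delta$, which has genus~$1$. They have degree $2$, since they generate its function field and $abK$ is biquadratic. The coordinate
\[
\zeta=\exp\Big(\frac\pi\Omega\int_{s_1}^s\frac{ds}{\sqrt{\Delta}}\Big)
\]
identifies this surface with $\mathbb C^*/p^{\mathbb Z}$, where $p=e^{-2\pi\Omega'/\Omega}$, and we have $b(\zeta)=a(1/\zeta)$. The circle $|\zeta|=p^{-k/2}$ lies over $[s_1,s_2]$ if $k$ is even, and over $[s_3,s_4]$ if $k$ is odd. On it, $a$ and $b$ are complex conjugates of modulus $\sqrt s$. This modulus is less than $R$ for $k$ even, and more than $R$ for $k$ odd.

The curve $|a|=R$ consists of two circles, on which $b=b_-$ and $b=b_+$ respectively. Hence an even number of the four branch points of $a$ lie on each side of it. Each side contains a non-contractible loop, so it is not a union of discs. Thus each side contains two branch points, and is an annulus.

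These two annuli lift to a chain of concentric annuli $\cA_k\subset\mathbb C^*$, where $\cA_k$ contains the circle $|\zeta|=p^{-k/2}$. The annuli $\cB_k=1/\cA_{-k}$ play the same role for $b$. The involution that fixes $a$ has a lift $\zeta\mapsto\lambda/\zeta$ preserving $\cA_0$. It reverses the chain, so that
\begin{equation}\label{invol}
\zeta\mapsto\frac{\lambda}{p\zeta}\ \text{ preserves }\cA_1,\qquad \zeta\mapsto\frac p{\lambda\zeta}\ \text{ preserves }\cB_{-1}.
\end{equation}
Replacing $\zeta$ by $1/\zeta$ if needed, we may assume that $b=b_-$ on the outer boundary $\Gamma$ of $\cA_0$. Then
\begin{equation}\label{position}
\Gamma\subset\cB_0,\qquad \lambda/\Gamma\subset\cB_{-1}.
\end{equation}

\begin{Lemma}\label{lem:lambda}
We have $p/\lambda^2=\alpha$, $\lambda^2=\beta$ and $0<\beta<\alpha<1$.
\end{Lemma}

\begin{proof}
The two points with $a=0$ are $(0,1/g)$ and $(0,\infty)$. Let $\zeta_1$ and $\zeta_2=\lambda/\zeta_1$ be their lifts in $\cA_0$. They satisfy $|b|>R$, so by~\eqref{position} they lie in $\cB_{-1}$, and in the annulus $\sqrt p<|\zeta|<1$. The other point with $b=\infty$ is $(-g/u,\infty)$. By~\eqref{invol}, its lift in $\cB_{-1}$ is $\zeta_3=p/(\lambda\zeta_2)$. Hence $\zeta_3/\zeta_1=p/\lambda^2$.

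Now start from $\zeta_1$, and let $s$ decrease from $0$ to $-\infty$. By~\eqref{sum}, we have $a\le 0$ and $b\ge1/g>R$ along this arc. So it stays in $\cB_{-1}$, and ends at $\zeta_3$. It is a proper part of the real arc going from $s_1$ to $s_4$ through $\infty$, along which $\log\zeta$ has constant imaginary part and $|\zeta|$ decreases from $1$ to $\sqrt p$. Thus $\zeta_3/\zeta_1=e^{-\pi\Theta/\Omega}=\alpha$, and $\sqrt p<\alpha<1$. Since $p=\alpha\beta$, the lemma follows.
\end{proof}

\subsection{Extracting the determinant: proof of Theorem~\ref{thm:exact}}
We use Fourier modes in $\zeta$, an idea that also appears in Budd's work on winding angles~\cite{budd}. We identify the circle $|a|=R$ with $\Gamma$. For $n\ge1$, let
\[
\phi_n=\zeta^n+\lambda^n\zeta^{-n},\qquad \chi_n=p^n\zeta^n+\lambda^n\zeta^{-n}.
\]
The first function is invariant under the involution of $\cA_0$, so it is a holomorphic function of $a$ on the disc $|a|\le R$. By~\eqref{invol}, the second one is a holomorphic function of $a$ on $|a|\ge R$.

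For $\zeta\in\Gamma$, we have $b_-=a(1/\zeta)$ and $b_+=a(\zeta/\lambda)$. By~\eqref{position}, $1/\zeta\in\cA_0$ and $\zeta/\lambda\in\cA_1$. Therefore
\[
\sC\phi_n=\lambda^n\zeta^n+\zeta^{-n},\qquad \sC\chi_n=(p/\lambda)^n\zeta^n+\lambda^{2n}\zeta^{-n}.
\]
Hence $\sC$ preserves the plane $E_n$ spanned by $\zeta^n$ and $\zeta^{-n}$. In this basis, the pair $(\phi_n,\chi_n)$ has determinant $\lambda^n(1-p^n)$, and
\[
(1\pm\sC)\phi_n=(1\pm\lambda^n)\,(1,\pm1),\qquad (1\pm\sC)\chi_n=(1\pm\lambda^n)\,\big(\pm(p/\lambda)^n,\lambda^n\big).
\]
It follows that
\[
\det\big((1\pm\sC)|_{E_n}\big)=\frac{(1\pm\lambda^n)^2\,(1-p^n\lambda^{-2n})}{1-p^n}.
\]
The planes $E_n$ are independent modulo constants. By Runge's theorem, their sum is dense. Orthonormalizing them in order gives a basis in which $\sC$ is block triangular, so that its Fredholm determinants are the products of those of the blocks. By Lemma~\ref{lem:lambda},
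\[
e^{-2Z}=\det(1-\sC^2)=\prod_{n\ge1}\Big(\frac{(1-\beta^n)(1-\alpha^n)}{1-\alpha^n\beta^n}\Big)^2 . \qquad\qed
\]

\section{Asymptotic enumeration}\label{sec:asympt}

\subsection{A random tandem walk}\label{sec:walk}
We now take $(u,v)=(u_\rho,v_\rho)$ and $R=\sqrt{2-\rho}$. We multiply the weight of each letter with step $(m,m')$ by $R^{m'-m}$. This does not change the weight of a necklace, whose total displacement is zero. The new weights are
\begin{equation}\label{law}
\sV:\ z=\frac1{2-\rho},\qquad \sF_\omega:\ (1-z)(1-2\xi)\,\xi^{|\omega|},\qquad \lft,\rgt:\ \xi=\frac\rho{1+\rho}.
\end{equation}
On the letters $\sV,\sF_\omega$, they form a probability distribution. Let $(X,Y)$ be the associated step. Given that it is a face step, $i$ and $j$ are geometric with mean $1/(1-\rho)$, and $(i-j)^2$ has mean $2\rho/(1-\rho)$. Hence
\[
\mathbb EX=\mathbb EY=0,\qquad \mathbb EX^2=\mathbb EY^2=\frac{2z}{1-\rho},\qquad \mathbb E(X+Y)^2=2\rho z .
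\]
So the walk has zero drift and correlation $-\cos\theta$.

It follows that $R$ is a double root of $P$, and also of $b\mapsto K$ at $a=R$. For $t<1$, the pair $(tu,tv)$ is subcritical with the same $R$, and $K$ has order $1-t$ at $a=b=R$. Hence, for $t$ close to $1$, the constant $\kappa$ in~\eqref{trbound} satisfies
\begin{equation}\label{kappa}
\kappa\le1-c\sqrt{1-t}.
\end{equation}
Here and below, $c$ and $C$ denote positive constants.

\subsection{Proof of Theorem~\ref{thm:asympt}}
We apply singularity analysis to $Z(t):=Z(tu,tv)$, which converges for $|t|<1$.

\smallskip\noindent\emph{Away from $t=1$.}
Let $|t_0|=1$ with $t_0\ne1$, and choose a square root of $t$ near $t_0$. If $K$ vanished on the torus $|a|=|b|=R$ at $t=t_0$, all monomials of $S$ would be positive. The monomials of $\sV$ and $\sF_\emptyset$ would then force $t_0=1$. Hence the entries of $\widehat\sC$ are analytic near $t_0$, with uniform exponential decay.

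These entries are series with nonnegative coefficients, and the columns have sum at most $1$ at $t=1$. Inserting $\sV\sF_\emptyset$ in an ordinary ribbon keeps its displacement and multiplies its weight by $tu$. So every column contains an entry with two consecutive powers of $t$, and has $\ell^1$-norm less than $1$ at $t_0$. These norms tend to $0$ as $|m'|\to\infty$. Thus $\widehat\sC$ has norm less than $1$ on $\ell^1$, uniformly near $t_0$. The series of Proposition~\ref{prop:trace} converges uniformly, and $Z$ is analytic at $t_0$.

\smallskip\noindent\emph{Near $t=1$.}
The roots $s_1$ and $s_4$ are analytic at $t=1$, and so is $\Theta$. The roots $s_2$ and $s_3$ meet at $R^2$. They are analytic in $\sqrt{1-t}$, and their difference has order $\sqrt{1-t}$. Set
\[
L=\frac{2\pi\Omega}{\Omega'},\qquad \vartheta=\frac{\pi\Theta}{2\Omega'},\qquad k^2=\frac{(s_3-s_2)(s_4-s_1)}{(s_3-s_1)(s_4-s_2)} .
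\]
By Legendre's reduction, $e^{-L/2}$ is the Jacobi nome of modulus $k$. This is an analytic function of $k^2$, equivalent to $k^2/16$ at $0$. Moreover, $\Omega'$ is analytic in $\sqrt{1-t}$ and non-zero. So $\vartheta$ and $L+\log(1-t)$ are analytic in $\sqrt{1-t}$.

Let us check that $\vartheta(1)=\theta$. At $t=1$ we have $\Delta=u^2(s-R^2)^2(s-s_1)(s-s_4)$, and $\pi/\Omega'=u\sqrt{(R^2-s_1)(s_4-R^2)}$. We compute $\Theta$ with the variable $\sqrt{(s_1-s)/(s_4-s)}$, and find $\vartheta=\arctan\tau-\arctan(\tau r_1/r_4)$, where $\tau^2=(s_4-R^2)/(R^2-s_1)$. The coefficients of $P$ give $r_1r_4=1/(uR^2)$ and $r_1+r_4=2R+2g/u$. Hence
\[
\cos\vartheta=\frac{R^2+r_1r_4}{R(r_1+r_4)}=\frac{uR^4+1}{2uR^4+2gR^3}=1-\frac{\rho(1-\rho)}2 .
\]

For $\operatorname{Re}A>0$, let $F(A)=-\sum_{n\ge1}\log(1-e^{-nA})$. Theorem~\ref{thm:exact} reads $Z=F(A)+F(B)-F(A+B)$, with $A=4\pi\vartheta/L$ and $B=4\pi(\pi-\vartheta)/L$. The modular property of Dedekind's function is
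\[
F(A)=\frac{\pi^2}{6A}+\frac12\log\frac A{2\pi}-\frac A{24}+F(4\pi^2/A).
\]
Hence $Z$ extends to a slit neighbourhood of $1$, where
\[
Z(t)=\frac1{24}\Big(\frac\pi\theta+\frac\theta{\pi-\theta}\Big)\log\frac1{1-t}-\frac12\log\log\frac1{1-t}+\text{const}+o(1).
\]
By Cauchy's formula, we may differentiate this estimate in a smaller sector. The transfer theorem~\cite[Cor.~VI.1]{FS}, applied to $Z'(t)$, concludes the proof. \qed

\subsection{The quadrangle}
We will also need planar transversal structures. By~\cite{FNS}, they are obtained by triangulating, as in Section~\ref{sec:bij}, the faces of a plane bipolar orientation with two outer edges on each side, and they have no loops or multiple edges. The following estimate is proved in~\cite{FNS} for $\rho=1/2$.

\begin{Proposition}\label{prop:disc}
The total weight, at $(u_\rho,v_\rho)$, of the transversal structures with $n$ inner vertices is equivalent to $Cn^{-1-\pi/\theta}$.
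\end{Proposition}

\begin{proof}
By~\cite[Cor.~2.2]{BFR}, these structures are encoded by quadrant walks from $(0,1)$ to $(1,0)$, with $n+2$ letters $\sV$. The first and last letters are $\sV$. Delete the first one, and cut the rest after each $\sV$. We get a walk of $n+1$ grouped steps from $(1,0)$ to itself, and the constraint is exactly that it stays in $\{x\ge1,y\ge0\}$. Under~\eqref{law}, the grouped steps are independent and have exponential tails. By Wald's identities they are centred, with correlation $-\cos\theta$. They include $(0,0)$, $(1,-1)$, $(-1,0)$ and $(0,1)$, so the walk is strongly aperiodic, and can reach infinity inside the quadrant in both time directions. For such a walk, the probability of an excursion of length $n$ is equivalent to $Cn^{-1-\pi/\theta}$, by~\cite[Thm.~6]{DW}.
\end{proof}

\section{The infinite triangulation}\label{sec:infinite}

Take a sequence of independent letters with law~\eqref{law}, indexed by $\mathbb Z$. Let $e_k$ be the timelike edge of the $k$th letter, and let $W_k=(X_k,Y_k)$ be the position of the walk before this letter, with $W_0=0$. Both coordinates oscillate, so all letters of both contours cancel. The inverse construction of Theorem~\ref{thm:bij} then gives an infinite locally causal triangulation, in which $\cX$ and $\cY$ are trees. The tail of $e_k$ has height $X_k$ in $\cX$, and its head has height $Y_k$ in $\cY$.

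For a vertex $\nu$, let $\ind(\nu)$ be the index of its letter $\sV$. We define $T_\infty$ by conditioning on having a letter $\sV$ at index $0$, and rooting at the head of $e_0$. This event has positive probability, so we may ignore it in almost sure statements.

\subsection{The local limit: proof of Theorem~\ref{thm:local}}
\begin{Lemma}\label{lem:freq}
Fix a finite word on the letters $\sV,\sF_\omega$, with probability $\varpi$, and let $\varepsilon>0$. Consider the tori with $n$ vertices in which its number of occurrences in ribbons differs from $n\varpi/z$ by more than $\varepsilon n$. Their total weight is $O(e^{-cn})$.
\end{Lemma}

\begin{proof}
Fix a small $\eta>0$. By~\eqref{trbound} and~\eqref{kappa} with $t=1-\delta$, the tori with $n$ vertices and more than $\eta n$ ribbons have weight $O(e^{2\delta n-c\sqrt\delta\,\eta n})$. This is exponentially small if $\delta$ is small enough.

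Now take a torus with $j\le\eta n$ ribbons, and open each of them. Concatenate the ordinary ones into a word $\mathsf w$, and the annular ones into a word $\mathsf w'$. The word $\mathsf w$ has $n$ letters $\sV$ and length at most $2n$, and $\mathsf w'$ has length at most $2n$. To recover the torus, it suffices to know the kinds and lengths of the ribbons, in the order of the necklace, and the $j$ twists. The cycles of $\cX$ and $\cY$ have total length at most $2n$. Hence there are at most $2^j\binom{4n}j\binom{2n}j\le e^{Cn\eta\log(1/\eta)}$ possibilities.

The weights of all words $\mathsf w'$ sum to $1/(1-2\xi)$. The weight of $\mathsf w$ is its probability. Opening the ribbons changes the number of occurrences by $O(\eta n)$. So, for $\eta$ small, the frequency in $\mathsf w$ of the given word, or of the letter $\sV$, deviates from its mean by an amount that does not depend on $\eta$. By Hoeffding's inequality, this has probability $O(e^{-cn})$, with $c$ independent of $\eta$. We conclude by taking $\eta$ small.
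\end{proof}

The letter $\sV$ of a vertex is matched with one face letter in each contour. All edges and faces incident to the vertex are encoded between these two letters. Hence the ball $B_r$ of $T_\infty$ is almost surely determined by a finite factor of the word. Every occurrence of this factor in a longer ribbon produces the same ball.

Up to an arbitrarily small probability, finitely many such factors suffice. By Lemma~\ref{lem:freq}, the tori whose empirical distribution of $r$-balls is $\varepsilon$-far from the law of $B_r$ thus have weight $O(e^{-cn})$. In the same way, $n_1/n$ is concentrated at $(1-z)/z=1-\rho$. Since $Z_n$ has order $1/n$, this proves the result for $T_n$. It also proves it for any class of tori of total weight $e^{-o(n)}$.

Finally, fix a simplicial quotient of the regular triangular lattice, with horizontal spacelike edges. Replace one of its disc faces by a transversal structure. This gives a simplicial locally causal torus, and each torus is obtained $O(n)$ times. By Proposition~\ref{prop:disc}, simplicial tori have weight $e^{-o(n)}$. \qed

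\smallskip
The last construction also shows that random transversal structures converge locally to $T_\infty$. Indeed, $T_\infty$ is locally finite, so only $o(n)$ vertices lie at bounded distance from the fixed part of the torus. Thus $T_\infty$ is a local limit of finite simple planar graphs.

\subsection{Comparison with the mated-CRT map}
We follow the strong coupling method of Gwynne, Holden and Sun~\cite{GHS}. Let $W^*=(X^*,Y^*)$ be a two-sided Brownian motion with the same covariance as $W$. Its correlation is $-\cos(\pi\gamma^2/4)$. Let $x_k$ be the minimum of $X^*$ on $[k-1,k]$. The \emph{mated-CRT map} $\cG$ has vertex set $\mathbb Z$. Two integers $j<k$ are adjacent if $\max(x_j,x_k)\le x_i$ for all $j<i<k$, or if the same holds for $Y^*$. We denote by $B^*_r(j)$ its balls, and write $B^*_r=B^*_r(0)$. We use the following four results.
\begin{enumerate}
\item[(i)] (Zaitsev~\cite{zaitsev}.) Since the steps have exponential tails, one can couple $W$ and $W^*$ so that $|W_k-W^*_k|=O(\log^2|k|)$ almost surely.
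\item[(ii)] (Ding and Gwynne~\cite{DG}.) Almost surely, $|B^*_r|=r^{d_\gamma+o(1)}$.
\item[(iii)] (Gwynne and Miller~\cite{GM}.) With probability $1-O(\log^{-c}r)$, the effective resistance in $\cG$ between $0$ and the sphere of radius $r$ is at most $C\log r$.
\item[(iv)] (Lee~\cite{lee}.) In a local limit of finite planar graphs whose root degree has an exponential tail, the return probability at time $2k$ is almost surely at least $k^{-1-o(1)}$.
\end{enumerate}

We say that $j\le k$ are \emph{$h$-close} if $\max(X_j,X_k)\le h+\min_{[j,k]}X$, or if the same holds for $Y$.

\begin{Lemma}\label{lem:close}
Let $h=\log^3n$ and $N=\log^8n$. Almost surely, for $n$ large, the following hold for all $j,k\in[-n,n]$.
\begin{enumerate}
\item[(a)] At most $N$ indices are $2h$-close to $j$.
\item[(b)] If $j$ and $k$ are $h$-close, their distance in $\cG$ is at most $2N$.
\item[(c)] If $j$ and $k$ are adjacent in $\cG$, they are $h$-close. The tails of $e_j$ and $e_k$ are then joined by a path of length at most $2h+2$.
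\item[(d)] If $\nu$ is an endpoint of $e_k$, or lies on the face of the $k$th letter, and $\ind(\nu)=j$, then $j$ and $k$ are $h$-close.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) An index $k>j$ that is $2h$-close to $j$ for $X$ is a visit to $[X_j-2h,X_j+2h]$ made before $X$ drops below this interval. By the central limit theorem, each visit is followed by such a drop within $h^2$ steps with probability at least $c$. So there are more than $h^2\log^{3/2}n$ visits with probability $O(e^{-c\log^{3/2}n})$. The cases of $Y$ and of $k<j$ are identical, and we apply the Borel--Cantelli lemma.

For the other points, note that all steps in the window are $O(\log^2n)$. By~(i), so is $|W_k-W^*_s|$ for $|s-k|\le1$.

(b) Say that $j<k$ are $h$-close for $X$, and let $i$ minimize $x_i$ on $[j,k]$. The successive record minima of $x_j,x_{j+1},\ldots,x_i$ form a path in $\cG$. They are all $2h$-close to $j$, so there are at most $N$ of them. We argue in the same way from $k$ back to~$i$.

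(c) The first claim follows from the coupling. The distance in $\cX$ between the two tails is $X_j+X_k-2\min_{[j,k]}X$, and the same formula with $Y$ gives the distance in $\cY$ between the two heads.

(d) The vertex $\nu$ is an ancestor, within $O(\log^2n)$ generations, of the tail of $e_k$ in $\cX$, or of the head of $e_k$ or $e_{k+1}$ in $\cY$. Between the indices $j$ and $k$, the corresponding contour stays in the subtree of $\nu$, except possibly for one step.
\end{proof}

\begin{Lemma}\label{lem:window}
Almost surely, $B^*_r\subset[-r^{15},r^{15}]$ for $r$ large.
\end{Lemma}

\begin{proof}
Call $j$ \emph{bad} if $|B^*_r(j)|\le r^5$ and $j$ has a neighbour $k$ with $|k-j|>r^{14}$. By the reflection principle, $0$ is bad with probability $O(r^{-7})$. By stationarity, the mean number of bad vertices in $B^*_r$ is $\mathbb E(|B^*_r|\,\mathbf 1_{0\text{ is bad}})=O(r^{-2})$. So there is none for $r$ large. By~(ii), we also have $|B^*_{2r}|\le r^5$ for $r$ large. Hence no vertex of $B^*_r$ has such a neighbour.
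\end{proof}

\subsection{The two dimensions: proof of Theorem~\ref{thm:dim}}
\emph{Volume growth.}
The two ends of any edge of $T_\infty$ are related to a common index as in Lemma~\ref{lem:close}(d). So a path of length at most $r$ from the root to $\nu$ gives a chain of at most $2r$ links from $0$ to $\ind(\nu)$. Let $n$ be the maximum of $r$ and of the moduli of its indices. By (d) and~(b), the chain lies in $B^*_{4rN}$. Lemma~\ref{lem:window} gives $n\le(4r\log^8n)^{15}$, hence $n\le r^{16}$ for $r$ large. Thus
\begin{equation}\label{inclusion}
\ind(B_r)\subset B^*_{r\log^9r}.
\end{equation}
Conversely, take $n=r^{15}$. By Lemma~\ref{lem:window} and~(c), the tails of the edges $e_k$ with $k\in B^*_r$ lie in $B_{r\log^4r}$. Indices with the same tail are $0$-close, so by~(a) each vertex is obtained at most $N$ times. Together with~(ii), these two facts give $|B_r|=r^{d_\gamma+o(1)}$.

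\smallskip\noindent\emph{Upper bound on $q_{2k}$.}
Take a unit flow in $\cG$ from $0$ to the sphere of radius $r$, with energy at most $C\log r$, and let $n=r^{15}$. Route the flow of each edge $\{j,k\}$ along the path given by~(c). This path uses only $e_j$, $e_k$, and edges of $\cX$ or $\cY$ within $h$ generations of their endpoints.

If the tails of $e_j$ and $e_{j'}$ descend from the same vertex of $\cX$ within $h$ generations, then $j$ and $j'$ are $h$-close. The same holds for heads in $\cY$. By (a) and~(c), each edge of $T_\infty$ is thus used by $O(N^2)$ routes. By the Cauchy--Schwarz inequality, the new flow has energy $O(hN^2\log r)$. It starts next to the root. By \eqref{inclusion}, (b) and~(d), it ends outside $B_{r/\log^{10}r}$. Here the indices in~(d) lie in a window of polynomial size, by \eqref{inclusion} and Lemma~\ref{lem:window}.

Let $\mathcal R(r)$ be the resistance between the root and the complement of $B_r$. We apply~(iii) along the radii $\exp(i^{2/c})$, and use the Borel--Cantelli lemma and the monotonicity of $\mathcal R$. This gives $\mathcal R(r)\le\log^Cr$ for $r$ large, almost surely. The mean number of visits to the root before leaving $B_{2k}$ is $\mathcal R(2k)$ times the root degree. Since $q_{2k}$ is non-increasing, we get $q_{2k}\le k^{-1+o(1)}$.

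\smallskip\noindent\emph{Lower bound on $q_{2k}$.}
By~(iv), it suffices to show that the root degree has an exponential tail. The outgoing timelike edges of the root correspond to the visits of $X$ to the level $X_1$, made before it goes below this level. Each visit is the last one with probability at least $1-z$. Ingoing timelike edges are handled symmetrically. A quarter-turn exchanges timelike and spacelike edges, and replaces $\rho$ by $1-\rho$. By Theorem~\ref{thm:local}, the same bound thus holds for spacelike edges. \qed

\section{Complements and final comments}\label{sec:final}

\subsection{The causal limit}
As $v\to0$ with $u<1/4$, we find $\beta\to0$ and
\[
\alpha\to\frac{1-\sqrt{1-4u}}{1+\sqrt{1-4u}} .
\]
Theorem~\ref{thm:exact} then reduces to $-\sum_n\log(1-\alpha^n)$, in agreement with the geometric spectrum of the causal transfer matrix~\cite{DGK}. Accordingly, $\gamma\to0$ and $d_\gamma\to2$ as $\rho\to0$. However, any positive density of $sst$ triangles changes the exponent.

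\subsection{What remains open}
The exact formula and Theorem~\ref{thm:asympt} allow loops and multiple edges. For simplicial tori, we have only obtained the exponential growth and the local limit. The dimensions of Theorem~\ref{thm:dim} are those of this local limit, and we have not addressed the scaling limit of the finite tori. The numerical value of $d_\gamma$ is a well-known open problem in Liouville quantum gravity. Finally, the product in Theorem~\ref{thm:exact} calls for a combinatorial interpretation of $\alpha$ and $\beta$, and for a bijective proof.

\end{document}
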